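# Coordination Using Shared Randomness: Zero Rate Is No Better Than No Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several processors must output i.i.d. samples of a joint distribution, helped by a broadcast from a coordinator who sees all of their randomness. We prove that the optimal broadcast rate is zero if and only if the distribution can be approximated with no communication at all, and we give an exponential strong converse. This holds for every pattern of independent shared sources, for every finite correlated source shared by two processors, and for a class of multi-processor correlated sources that includes all those of full support. For independent sources, the optimal rate is polynomially related to the distance from the set of distributions that need no communication.

## I. Introduction

Consider $t$ processors that must output $n$ approximately i.i.d. samples of a given distribution $q$. Each sees part of an unlimited pool of randomness. The pool contains independent sources, each shared by a subset of the processors. It also contains samples of a correlated source, of which each processor sees one component. A coordinator sees the whole pool and broadcasts $nR$ bits. We ask when the optimal rate $R_{\rm opt}$ is zero.

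Without the pool this is Wyner's problem [3], and it is closely related to channel synthesis [4]. For two processors with individually shared randomness, Kurri, Prabhakaran and Sarwate [1] proved
$$R_{\rm opt}=\min_U\max\{I(X_1;X_2|U),\,I(X_1,X_2;U)\}.$$
Their sequel [2] extends this to any number of processors with disjoint sources. For overlapping sources, such as "randomness on the forehead", it gives upper bounds that are tight in special cases. For correlated sources, also studied in [5], [6], it finds the rate when all outputs coincide. To our knowledge, in neither model was it known for which $q$ the rate vanishes.

The problem without a coordinator has been studied at length. With a correlated source it is *non-interactive simulation* [7]–[11]. With overlapping independent sources it is the *causal compatibility* or *network locality* problem [12]–[15]. The obstructions found there concern a single output sample. Some of them, such as entropy inequalities and hypercontractivity, also bound rates. Others, such as Borell's inequality [16], say nothing directly about long blocks.

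We show that every such obstruction forces a positive rate. If one sample of $q$ cannot be approximated without communication, then $n$ samples need $\Omega(n)$ bits, however much randomness is shared.

The statement resembles a parallel repetition theorem [17]–[19]. However, the players of a game may use common randomness freely, whereas here common randomness would make every $q$ achievable.

The proofs borrow several ideas. For independent sources we combine the convergence argument for the inflation hierarchy [13] with conditional copying [20], [21]. For correlated sources we use random restrictions (compare [19]), energy maximization over extensions [22], an entropic form of reverse hypercontractivity [23], and smoothing of one party at a time under a connectivity condition [24], [18]. The main new step is Proposition 1, which removes the message while making public almost no information about the outputs.

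## II. Problem Definition

*Notation:* Alphabets are finite unless stated otherwise, and logarithms are to base 2. We write $d_{\rm TV}$ for total variation distance, $h_2$ for binary entropy, and $A(l)$ for the $l$th letter of a sequence $A$.

The target $q$ is a p.m.f. on $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_t$. There are $h$ independent sources $W=(W_1,\dots,W_h)$, and processor $P_j$ sees $W_{\mathcal V_j}$ for a fixed nonempty set $\mathcal V_j\subseteq[1:h]$. Independently of $W$, there is a sequence $S=(S_1,\dots,S_t)$ of $N$ i.i.d. samples from a fixed p.m.f. $\mu$, and $P_j$ sees $S_j$. The alphabet of $S_j(l)$ is the support of the marginal $\mu_j$. We call $\mu$ *trivial* if it is a point mass. The model of [1] has $t=h=2$, $\mathcal V_j=\{j\}$ and trivial $\mu$.

**Definition 1.** An *$(n,R)$ simulation code* consists of a number $N$, p.m.f.s for $W_1,\dots,W_h$ on finite sets of any size, an encoder $p(m|w,s)$ with at most $2^{nR}$ messages, and decoders $p(x_j|m,w_{\mathcal V_j},s_j)$ with $x_j\in\mathcal X_j^n$. Its *error* is $d_{\rm TV}(P_X,q^{n})$, where $X=(X_1,\dots,X_t)$ is the output. The *optimal rate* $R_{\rm opt}(q)$ is the infimum of the $R$ for which there are $(n,R)$ codes with error tending to zero.

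Private randomness can be appended to a source that the party concerned sees. We therefore take all codes to be deterministic. Interactive protocols among the processors are included, since the coordinator can compute and broadcast their transcript.

**Definition 2.** $\mathcal L$ is the closure of the set of output p.m.f.s of $(1,0)$ codes, that is, of codes with no message. We put $\Delta(q)=\min_{p\in\mathcal L}\|p-q\|_2$.

**Definition 3.** A pair of random variables is *connected* if its support is a connected bipartite graph. The source $\mu$ is *chain connected* if the processors can be numbered so that, for each $j<t$, component $j$ and the tuple of components $j+1,\dots,t$ form a connected pair.

The trivial source and all sources of full support are chain connected.

## III. Results

**Theorem 1 (Zero rate).** *Suppose that $t=2$ or that $\mu$ is chain connected. Then, for any sets $\mathcal V_1,\dots,\mathcal V_t$,*
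$$R_{\rm opt}(q)=0\iff q\in\mathcal L .$$
*Moreover, for every $\Delta>0$ there are $c>0$ and $n_0$ such that, whenever $\Delta(q)\ge\Delta$ and $n\ge n_0$, every $(n,c)$ code has error at least $1-2^{-cn}$.*

When there is no correlated source, the rate is determined by $\Delta(q)$ up to a polynomial.

**Theorem 2 (Independent sources).** *If $\mu$ is trivial, then for any sets $\mathcal V_1,\dots,\mathcal V_t$,*
$$R_{\rm opt}(q)\ge\frac{\Delta(q)^{2h+4}}{16\,(6h)^h}.$$
*For every $\mu$, if $\delta:=\frac12\sqrt{|\mathcal X|}\,\Delta(q)<\frac12$, then $R_{\rm opt}(q)\le h_2(\delta)+\delta\log|\mathcal X|$.*

For trivial $\mu$, sources of bounded size suffice in Definition 2 and $\mathcal L$ is semialgebraic [14]. So it is decidable whether a rational $q$ has zero rate.

Theorem 1 extends to Gaussian sources, with codes given by measurable maps.

**Theorem 3 (Gaussian source).** *Let $t=h=2$ and $\mathcal V_j=\{j\}$, and let the correlated source be a standard Gaussian pair with correlation $\rho\in[0,1)$. Then $R_{\rm opt}(q)=0$ if and only if $q\in\mathcal L$. In particular, for $\epsilon\le\frac12$, the doubly symmetric binary source $\mathsf{DSBS}(\epsilon)$ has zero rate if and only if*
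$$1-2\epsilon\le\tfrac2\pi\arcsin\rho .$$

## IV. Discussion

This section is informal. Given a message of $o(n)$ bits, the law of the sources is within $o(n)$ of their original law in divergence. It may still be very far in total variation, and every output may be affected. For example, the message can create a short common key that tells the processors which samples to read. The usual converse conditions on earlier outputs, but that reveals $\Theta(n)$ bits and destroys the structure of the sources.

*Independent sources:* We replace each source by $k$ conditional copies, so that every choice of one copy per source is a valid run of the code. We then fix this table, and let the processors use shared random indices into it. Two runs with disjoint indices share only $o(n)$ bits of information. Hence a typical fixed table gives nearly the right distribution at a typical output position.

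*Correlated sources:* We make public a small random fraction of the samples. We also make public as much further side information of size $o(n)$ as helps to predict the outputs. Each processor then locally adjusts fresh samples so that they have the correct conditional marginal law. The adjusted samples do not have the correct joint law.

To show that this does not matter, suppose that the adjustment of one processor were noticeable to the others. Then it would remain noticeable after many steps of a Markov chain between that processor and the others. But the end of the chain carries only what the public samples carry, plus $o(n)$ bits. By the choice of side information, it cannot tell the adjusted input from the true one.

**Example 1.** The forehead model with $t=3$ is the triangle network. The uniform distribution on $\{100,010,001\}$ is not in $\mathcal L$ [12], so it needs a positive rate. The same holds for the distribution in [15], although three processors sharing entangled pairs can sample it exactly with no communication.

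**Example 2.** Maximal correlation and hypercontractivity do not distinguish a Gaussian pair from a binary symmetric pair with the same correlation. They can therefore exclude only $1-2\epsilon>\rho$. Theorem 3 shows that the rate is also positive throughout $\frac2\pi\arcsin\rho<1-2\epsilon\le\rho$.

We do not determine $R_{\rm opt}$ when it is positive, and the constant $c$ in Theorem 1 is not explicit. For $t\ge3$ we leave open the correlated sources that are not chain connected, such as three uniform bits with sum zero modulo 2.

## V. Proofs

### A. Approximately memoryless arrays

Let $n$ tend to infinity along some sequence, with $N=N(n)$ arbitrary. An *array* is a random sequence of length $N$ over a fixed alphabet. Several arrays together form an array. A *reference* is a single-letter p.m.f. $\pi$ that does not depend on $n$.

For arrays $A,C$ and a finite-valued variable $V$ that determines $C$, define
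$$\mathbb D(A\|\pi_{A|C}\,|\,V)=\mathbb E\,D\Big(P_{A|V}\,\Big\|\prod_{l=1}^N\pi_{A|C}(\cdot|C(l))\Big).$$
If this is $o(n)$, we write "$A\approx\pi_{A|C}$ given $V$". The array $C$ may be absent. We use the following identities without comment:
$$\mathbb D(A,B\|\pi_{AB|C}|V)=\mathbb D(A\|\pi_{A|C}|V)+\mathbb D(B\|\pi_{B|AC}|A,V),$$
$$\mathbb D(A\|\pi_{A|C}|V,V')=\mathbb D(A\|\pi_{A|C}|V)+I(A;V'|V).$$
In particular, $\approx$ is preserved when arrays are dropped. It is also preserved when part of $V$ is forgotten, provided $C$ is still determined.

The next two lemmas are proved in the Appendix.

**Lemma 1 (Gluing).** *Suppose that $\pi(a,b,c)>0$ whenever $\pi(a,c)>0$ and $\pi(b,c)>0$. Let laws of $(A,V)$ and $(B,V)$ be given with the same $V$-marginal, and with $A\approx\pi_{A|C}$ and $B\approx\pi_{B|C}$ given $V$. Then they extend to a joint law with $(A,B)\approx\pi_{AB|C}$ given $V$.*

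For $\theta\in(0,1)$, let $\pi^\theta$ be the following reference for $(S,Z)$. We have $S\sim\mu$. Independently of $S$, the letter $Z$ equals $S$ with probability $\theta$ and equals $\bot$ otherwise.

**Lemma 2 (Contraction).** *There are constants $c_\mu$ and $c_{\mu,\theta}$, depending only on their subscripts, such that for all arrays $S,Z$ and every $V$,*
$$\mathbb D(Z\|\pi^\theta_Z|V)\le c_\mu\theta\,\mathbb D(S\|\mu|V)+c_{\mu,\theta}\,\mathbb D(Z\|\pi^\theta_{Z|S}|S,V).$$

### B. Removing the message

In this subsection $(M,S)$ is any sequence of pairs with $S\approx\mu$ given $M$. The outputs are $X_j=f_j(M,S_j)\in\mathcal X_j^n$, for arbitrary functions $f_j$.

A *$\theta$-view* is a finite-valued variable $U$, jointly distributed with $(M,S)$ along some subsequence of $n$, that determines $M$ and an array $Z$ such that
$$Z\approx\pi^\theta_Z\ \text{ given }M,\qquad S\approx\pi^\theta_{S|Z}\ \text{ given }U. \tag{1}$$
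For example, $U=(M,Z)$ is a $\theta$-view if $Z$ is obtained from $S$ through the memoryless channel $\pi^\theta_{Z|S}$.

**Proposition 1 (Local simulation).** *Let $\mu$ be chain connected and let $\tau>0$. There are $\theta<\tau$, a $\theta$-view $U$ and kernels $Q_1,\dots,Q_t$ with the following property. Given $U$, draw $S^\circ$ exactly from $\prod_l\pi^\theta_{S|Z}(\cdot|Z(l))$. Draw $S'_j\sim Q_j(\cdot|S^\circ_j,U)$ independently over $j$, and put $X'_j=f_j(M,S'_j)$. Then, along the subsequence of $U$,*
$$\limsup_n\frac1n\sum_{i=1}^n\mathbb E\big\|P_{X(i)|U}-P_{X'(i)|U}\big\|_1\le\tau .$$

*Proof.* Number the processors as in Definition 3. Let $\xi_j(M,S_j)$ be the $n\times|\mathcal X_j|$ matrix with entries $\mathbf 1\{X_j(i)=x\}$. For random matrices we use the inner product
$$\langle F,F'\rangle=\frac1n\,\mathbb E\sum_{i,x}F_{i,x}F'_{i,x}$$
and its norm. Thus $\|\xi_j\|=1$.

*Step 1: A view that cannot be improved.* Define the energy of a view by
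$$\mathcal E(U)=\sum_j\|\mathbb E[\xi_j|U]\|^2\le t .$$
Let $e(\theta)$ be the supremum of $\limsup_n\mathcal E(U)$ over all $\theta$-views.

Fix a $\theta$-view $U$, a processor $j$, and $\gamma\in(0,1)$. Call an array $B$, jointly distributed with $(U,S_j)$, *$\gamma$-weak* if the following holds. We have $(S_j,B)\approx\pi_{S_jB|Z}$ given $U$, for a reference $\pi$ that extends $\pi^\theta_{S_jZ}$ and satisfies
$$\pi(b|s_j,z)\ge(1-\gamma)\,\sigma(b|z) \tag{2}$$
for some kernel $\sigma$.

We claim that if $B$ is $\gamma$-weak, then some $\theta^+$-view $U^+$ determines $(U,B)$, where $\theta^+=\theta+\gamma(1-\theta)$.

To see this, attach the rest of $S$ conditionally independently of $B$ given $(U,S_j)$. By (2), the reference letter $B$ can be generated using a flag that equals 1 with probability $\gamma$, independently of $(S,Z)$, with $B\sim\sigma(\cdot|Z)$ when the flag is 0. In the reference, put $Z^+=S$ if $Z\ne\bot$ or the flag is 1, and put $Z^+=\bot$ otherwise. Then $(S,Z^+)\sim\pi^{\theta^+}$, and $S-Z^+-(Z,B)$ is a Markov chain. Now generate the array $Z^+$ from $(S,Z,B)$ through the memoryless channel $\pi_{Z^+|SZB}$. Then $(S,B,Z^+)\approx\pi_{SBZ^+|Z}$ given $U$. So $U^+=(U,B,Z^+)$ satisfies (1) with $\theta^+$ and $Z^+$, which proves the claim.

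Taking $B$ constant shows that $e$ is nondecreasing. Fix a continuity point $\theta<\tau$ of $e$, and put $\omega(\gamma)=e(\theta+\gamma)-e(\theta)$, so that $\omega(\gamma)\to0$ as $\gamma\to0$. For a number $\kappa>0$ to be chosen later, take a $\theta$-view with $\lim_n\mathcal E(U)\ge e(\theta)-\kappa$. By the claim and Pythagoras' theorem, every $\gamma$-weak $B$ with $\gamma<1-\theta$ satisfies
$$\limsup_n\big\|\mathbb E[\xi_j|U,B]-\mathbb E[\xi_j|U]\big\|^2\le\omega(\gamma)+\kappa. \tag{3}$$

*Step 2: The kernels.* Let $\eta_0,\eta_1,\dots,\eta_t\in(0,1)$, also to be chosen later. Extend $\pi^\theta$ to a reference $\pi$ for $(Z,S,S^\circ,S')$ as follows.

- If $Z\ne\bot$, then $S=S^\circ=S'=Z$.
- If $Z=\bot$, then $S^\circ$ is $S$, except that with probability $\eta_0$ it is redrawn from $\mu$. Each $S'_j$ is $S_j^\circ$, except that with probability $\eta_j$ it is redrawn from $\mu_j$. All these choices are independent.

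Apply Lemma 1, with $V=U$ and $C=Z$, to glue $S$ to the exact sample $S^\circ$. Apply it again to glue $S_j^\circ$ to an array $S_j'$ such that
$$(U,S'_j)\text{ has the same law as }(U,S_j). \tag{4}$$
Let $Q_j$ be the resulting conditional law of $S_j'$ given $(S_j^\circ,U)$. Generate the arrays $S'_j$ independently through these kernels. Then
$$(S,S^\circ,S')\approx\pi_{SS^\circ S'|Z}\quad\text{given }U. \tag{5}$$
Together with (1), this also gives $(Z,S,S^\circ,S')\approx\pi$ given $M$.

*Step 3: Replacing one processor at a time.* Fix $j$ and put
$$A=(S_j,S_j'),\qquad T=(Z,S'_1,\dots,S'_{j-1},S_{j+1},\dots,S_t),$$
$$\phi=\xi_j(M,S_j)-\xi_j(M,S'_j),\qquad \beta_j=\|\mathbb E[\phi|U,T]\| .$$
Replace $X_j$ by $X_j'$ in $(X_1',\dots,X'_{j-1},X_j,\dots,X_t)$. The other outputs are functions of $(U,T)$. So the conditional law of position $i$ given $U$ changes in $\ell_1$ by at most
$$\sum_x\mathbb E\big[\,|\mathbb E[\phi_{i,x}|U,T]|\ \big|\,U\big].$$
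Averaged over $i$ and $U$, this is at most $\sqrt{|\mathcal X_j|}\,\beta_j$. It therefore suffices to arrange that
$$\limsup_n\beta_j^2\le\frac{\tau^2}{t^2|\mathcal X_j|}. \tag{6}$$

The operator $\mathcal GF=\mathbb E[\,\mathbb E[F|U,T]\,|\,M,A]$ on functions of $(M,A)$ is self-adjoint and positive semidefinite. We have $\langle\phi,\mathcal G\phi\rangle=\beta_j^2$ and $\|\phi\|^2\le2$. Jensen's inequality for the spectral measure of $\phi$ gives, for every $\ell\ge1$,
$$(\beta_j^2/2)^\ell\le\langle\phi,\mathcal G^\ell\phi\rangle. \tag{7}$$

Starting from $A$, run the Markov chain of $\mathcal G$ for $\ell$ steps. Each step draws a new $(U,T)$ given $(M,A)$, and then a new $A$ given $(U,T)$. The variable $M$ never changes. Write the final value of $A$ as $(B^1,B^2)$. Since $\|\xi_j\|=1$,
$$\begin{aligned}\langle\phi,\mathcal G^\ell\phi\rangle&=\langle\phi,\ \xi_j(M,B^1)-\xi_j(M,B^2)\rangle\\&\le\|\mathbb E[\phi|M,B^1]\|+\|\mathbb E[\phi|M,B^2]\|.\end{aligned}\tag{8}$$

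By (1) and (5), $T\approx\pi_{T|A}$ given $(M,A)$, and $A\approx\pi_{A|T}$ given $(U,T)$. Apply the chain rule over the $2\ell$ half-steps, forgetting the intermediate copies of $U$. For $B\in\{B^1,B^2\}$ this gives
$$(A,B)\approx\pi(a)\Gamma(b|a)\quad\text{given }M, \tag{9}$$
where $\Gamma$ comes from $\ell$ steps of the single-letter chain $A\to T\to A$ under $\pi$.

*Step 4: The end of the chain is weak.* Hold $\eta_1,\dots,\eta_{j-1}$ fixed and let $\eta_0,\eta_j\to0$. In the limiting reference, $S_j'=S_j$. Let $G$ be the kernel $S_j\to T\to S_j$ of that reference. Its stationary law is $\mu_j$.

When $Z=\bot$, the letters $S'_1,\dots,S'_{j-1}$ take every value with positive probability, whatever $S$ is. Hence $G(s'|s)>0$ whenever $s$ and $s'$ can both occur with the same value of $(S_{j+1},\dots,S_t)$. By chain connectivity, $G$ is irreducible and aperiodic. Choose $\ell$ so that
$$G^\ell(b|s)>(1-\theta)\mu_j(b)\quad\text{for all }s,b .$$
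Define a strictly positive kernel $\sigma$ by
$$\sigma(b|\bot)=\mu_j(b),\qquad \sigma(b|z)=\frac{G^\ell(b|z_j)-(1-\theta)\mu_j(b)}{\theta}\quad(z\ne\bot).$$

Return to small positive $\eta_0,\eta_j$, and put $\zeta_s=\pi(Z=\bot\,|\,A=(s,s))$. Define $\tilde\pi(a,z,b)=\pi(a,z)\tilde\pi(b|a,z)$ as follows. If the two entries of $a$ differ, then necessarily $z=\bot$, and we put $\tilde\pi(b|a,\bot)=\Gamma(b|a)$. If $a=(s,s)$, we put
$$\tilde\pi(b|a,\bot)=\mu_j(b),\qquad\tilde\pi(b|a,z)=\frac{\Gamma(b|a)-\zeta_s\mu_j(b)}{1-\zeta_s}\quad(z\ne\bot).$$
The $(A,B)$-marginal of $\tilde\pi$ is $\pi(a)\Gamma(b|a)$.

As $\eta_0,\eta_j\to0$, we have
$$\zeta_s\to1-\theta,\qquad\Gamma(b|(s,s))\to G^\ell(b|s),\qquad\pi(S_j\ne S_j')\to0 .$$
Hence $\tilde\pi(b|(s,s),z)\to\sigma(b|z)>0$. Given $\gamma>0$, the following therefore hold once $\eta_0$ and $\eta_j$ are small enough:

- $\tilde\pi$ is a p.m.f. that satisfies the support condition of Lemma 1 for gluing $Z$ and $B$ over $A$.
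- Both $\tilde\pi_{B|S_jZ}$ and $\tilde\pi_{B|S_j'Z}$ satisfy (2).

Use (9) and Lemma 1 to glue $Z$ and $B$ given $(M,A)$, with reference $\tilde\pi$. Then attach $U$ conditionally independently of $B$ given $(M,A,Z)$. This preserves the laws of $(U,A)$ and of $(M,A,B)$. Moreover, $(A,B)\approx\tilde\pi_{AB|Z}$ given $U$.

Thus $B$ is $\gamma$-weak for $S_j$. In view of (4), it is also $\gamma$-weak for $S_j'$. Again by (4), $\mathbb E[\phi|U]=0$. Two applications of (3) now give
$$\|\mathbb E[\phi|M,B]\|\le\|\mathbb E[\phi|U,B]\|\le2\sqrt{\omega(\gamma)+\kappa}+o(1).$$
Combining this with (7) and (8),
$$\limsup_n(\beta_j^2/2)^\ell\le4\sqrt{\omega(\gamma)+\kappa}. \tag{10}$$

*Step 5: Order of the choices.* None of the references depends on $U$. For $j=1,\dots,t$ in turn, proceed as follows.

1. Choose $\ell=\ell_j$ as in Step 4. It depends only on $\mu$, $\theta$ and $\eta_1,\dots,\eta_{j-1}$.
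2. Choose $\gamma_j,\kappa_j>0$ with $4\sqrt{\omega(\gamma_j)+\kappa_j}\le\big(\tau^2/(2t^2|\mathcal X_j|)\big)^{\ell_j}$.
3. Choose $\eta_j$ so that Step 4 applies with $\gamma=\gamma_j$ for every $\eta_0\in(0,\eta_j]$.

Finally put $\eta_0=\min_j\eta_j$ and $\kappa=\min_j\kappa_j$, and choose $U$ as in Step 1. Then (10) gives (6) for every $j$. ∎

### C. Copying the independent sources

Take an $(n,R)$ code with law $P$ and error $1-2^{-\lambda}<1$. Thus $2^{-\lambda}=\sum_x\min\{P_X(x),q^n(x)\}$. Define a new law by
$$\tilde P(w,s)=2^\lambda P(w,s)\min\{1,\ q^n(x)/P_X(x)\},$$
where $x$ is the output of the code on $(w,s)$. Then $\tilde P\le2^\lambda P$ and $\tilde P_X\le2^\lambda q^n$. Since $M$ is a function of $(W,S)$,
$$D(\tilde P_X\|q^n)\le\lambda,\qquad\mathbb E\,D(\tilde P_{WS|M}\|P_{WS})\le\lambda+nR. \tag{11}$$

Start from $\tilde P$ and fix an integer $k$. For $r=1,\dots,h$ in turn, replace $W_r$ by $k$ conditionally i.i.d. copies, given $M$ and all the other source variables then present. Call the resulting table $\mathbf W$. For $\mathbf a\in[1:k]^h$, let $W^{\mathbf a}$ consist of copy $a_r$ of each source $r$. By induction on $r$, each $(M,W^{\mathbf a},S)$ has law $\tilde P$.

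Let $J$ be the divergence of $(\mathbf W,S)$ given $M$ from the law in which all copies and $S$ are independent with their original distributions. By the chain rule, each copying step multiplies this divergence by at most $k$. Hence
$$J\le k^h(\lambda+nR). \tag{12}$$
Let $X^{\mathbf a}$ be the output of the decoders on $(M,W^{\mathbf a},S)$. Its $j$th component depends on $\mathbf a$ only through $\mathbf a_{\mathcal V_j}$.

Let $U$ be any variable that determines $(M,\mathbf W)$, and put
$$p_i=k^{-h}\sum_{\mathbf a}P_{X^{\mathbf a}(i)|U}.$$
Let $S^*$ be a conditionally independent copy of $S$ given $U$. Let $Y^{\mathbf a}$ be the output of the decoders on $(M,W^{\mathbf a},S^*)$. Let $I^*$ be the maximum of $I(X^{\mathbf a};Y^{\mathbf b})$ over pairs $\mathbf a,\mathbf b$ that differ in every coordinate.

**Lemma 3.** *We have*
$$\frac1n\sum_i\mathbb E\|p_i-q\|_2^2\le\frac{2h}k+\sqrt{\frac{2(I^*+2\lambda)}n}.$$

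*Proof.* Put $g(x,y)=\mathbf 1\{x=y\}-q(x)-q(y)+\|q\|_2^2$. The left side is the average of $\mathbb E\,g(X^{\mathbf a}(i),Y^{\mathbf b}(i))$ over $i,\mathbf a,\mathbf b$. The function $g$ is at most 2, has mean zero under $q\times q$, and takes values in an interval of length 2.

At most a fraction $h/k$ of the pairs $(\mathbf a,\mathbf b)$ agree in some coordinate. For the other pairs, (11) gives
$$D(P_{X^{\mathbf a}Y^{\mathbf b}}\|q^n\times q^n)\le I^*+2\lambda .$$
Divergence from a product law is superadditive over positions. Pinsker's and Jensen's inequalities finish the proof. ∎

### D. Proofs of the theorems

**Proof of Theorem 2.** For the lower bound, write $\Delta=\Delta(q)$ and assume $\Delta>0$. Take $(n,R)$ codes with vanishing error, so that $\lambda\to0$, and let $U=(M,\mathbf W)$.

For each value of $U$ we have $p_i\in\mathcal L$. Indeed, let the $r$th source be a uniform index $a_r$, and let $P_j$ output $X_j^{\mathbf a}(i)$. Also
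$$I^*\le H(M)+\max_{\mathbf a,\mathbf b} I(W^{\mathbf a};W^{\mathbf b}|M)\le nR+J,$$
where the maximum is over pairs that differ in every coordinate. By (12) and Lemma 3,
$$\Delta^2\le 2h/k+2\sqrt{k^hR}.$$
Take $k=\lceil4h/\Delta^2\rceil$. Since $\Delta^2\le2$, we have $k\le6h/\Delta^2$. Then
$$R\ge\frac{\Delta^4}{16k^h}\ge\frac{\Delta^{2h+4}}{16(6h)^h}.$$

For the upper bound, fix a small $\varepsilon>0$. Take a code with no message whose output p.m.f. $p$ satisfies $d_{\rm TV}(p,q)\le\delta+\varepsilon$, and run it $n$ times independently. The coordinator knows the $n$ outputs. It couples each of them maximally with a sample from $q$.

With probability tending to one, at most $n(\delta+2\varepsilon)$ positions differ. The coordinator broadcasts these positions and the corrected values. The rate needed is $h_2(\delta+2\varepsilon)+(\delta+2\varepsilon)\log|\mathcal X|+o(1)$. Let $\varepsilon\to0$. ∎

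**Proof of Theorem 1.** If $q\in\mathcal L$, then $R_{\rm opt}(q)=0$ by Theorem 2. If $t=2$ and $\mu$ is not connected, then the processors have unlimited common randomness and every $q$ lies in $\mathcal L$. It remains to prove the strong converse for chain connected $\mu$.

Suppose it fails for some $\Delta>0$. Then, along a sequence of $n$, there are targets $q=q_n$ with $\Delta(q)\ge\Delta$ and codes with $R\to0$ and $\lambda=o(n)$. Fix $k$ and $\tau$. By (12), $J=o(n)$, so $S\approx\mu$ given $(M,\mathbf W)$.

Apply Proposition 1 with $(M,\mathbf W)$ in place of $M$. As the output of $P_j$ at position $i$, take the whole list $(X_j^{\mathbf a}(i))_{\mathbf a}$, which lies in a fixed finite alphabet. We obtain a $\theta$-view $U$ with $\theta<\tau$, and outputs $X'^{\mathbf a}$. Put
$$p_i'=k^{-h}\sum_{\mathbf a}P_{X'^{\mathbf a}(i)|U}.$$

For each value of $U$ we have $p_i'\in\mathcal L$. Indeed, $P_j$ forms $S_j^\circ$ from fresh samples of $\mu$ where $Z=\bot$, and from the now constant letters of $Z$ elsewhere. It applies $Q_j$ privately, reads uniform indices $\mathbf a_{\mathcal V_j}$ from its independent sources, and outputs $X_j'^{\mathbf a}(i)$. By Proposition 1 and Lemma 3,
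$$\Delta\le\tau+\Big(\frac{2h}k+\sqrt{\frac{2I^*}n}\Big)^{1/2}+o(1). \tag{13}$$

To bound $I^*$, let $\mathbf a$ and $\mathbf b$ differ in every coordinate. Since $Y^{\mathbf b}$ is a function of $(M,W^{\mathbf b},S^*)$,
$$\begin{aligned}I(X^{\mathbf a};Y^{\mathbf b})\le{}&H(M)+I(X^{\mathbf a};W^{\mathbf b}|M)\\&+I(X^{\mathbf a};Z|M,W^{\mathbf b})+I(X^{\mathbf a};S^*|M,W^{\mathbf b},Z).\end{aligned}$$
The first term is at most $nR=o(n)$. The second is at most $I(W^{\mathbf a},S;W^{\mathbf b}|M)\le J=o(n)$. The fourth is at most
$$\mathbb D(S^*\|\pi^\theta_{S|Z}|U,S)=\mathbb D(S\|\pi^\theta_{S|Z}|U)=o(n).$$

The third term is at most $\mathbb D(Z\|\pi_Z^\theta|V)$ with $V=(M,W^{\mathbf b},X^{\mathbf a})$. We have $\mathbb D(S\|\mu|V)\le J+n\log|\mathcal X|$. Since $V$ is a function of $(M,\mathbf W,S)$, condition (1) gives
$$\mathbb D(Z\|\pi^\theta_{Z|S}|S,V)\le\mathbb D(Z\|\pi^\theta_{Z|S}|S,M,\mathbf W)=o(n).$$
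Lemma 2 therefore yields
$$I^*\le c_\mu\tau\,n\log|\mathcal X|+o(n).$$
Substitute this in (13). Taking $k$ large and $\tau$ small contradicts $\Delta>0$. ∎

**Proof of Theorem 3.** Write $\mathcal L_\rho$ for $\mathcal L$. The correction scheme in the proof of Theorem 2 gives zero rate for $q\in\mathcal L_\rho$.

Conversely, suppose $R_{\rm opt}(q)=0$ and fix $\rho'\in(\rho,1)$. Quantize a Gaussian pair of correlation $\rho'$ finely enough that the resulting finite source $\mu$ has correlation coefficient above $\rho$. Normalized sums of samples from $\mu$, with suitable independent local noise added, converge in law to a Gaussian pair of correlation $\rho$.

Outside an event of arbitrarily small probability, any code for the Gaussian source agrees with one whose maps are almost everywhere continuous. It can therefore be run on these sums with an arbitrarily small change in its error. So $q$ has zero rate for $\mu$. By Theorem 1, $q$ lies in the set $\mathcal L$ of $\mu$, which is contained in $\mathcal L_{\rho'}$.

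By the Hermite expansion, changing the correlation from $\rho'$ to $\rho$ changes each output probability of a code with no message by at most $\sup_{m\ge1}(\rho'^m-\rho^m)$. This tends to zero as $\rho'\downarrow\rho$. Hence $q\in\mathcal L_\rho$.

Finally, Borell's theorem [16] states the following for $\rho$-correlated standard Gaussian vectors. Among $[0,1]$-valued functions of the two vectors with prescribed means, the expected product is maximized by indicators of parallel half-spaces. So two uniform output bits have correlation at most $\frac2\pi\arcsin\rho$. Signs attain this value, and local noise attains every smaller nonnegative value. ∎

## Appendix

**Proof of Lemma 1.** First let $\nu$ be a p.m.f. of full support on a product of two sets, with least mass $\nu_*$. Given p.m.f.s $\alpha$ and $\beta$ on the two sets, put
$$\varepsilon=\|\alpha-\nu_A\|_1+\|\beta-\nu_B\|_1 .$$
If $\varepsilon\le\nu_*$, then
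$$\nu+(\alpha-\nu_A)\times\nu_B+\nu_A\times(\beta-\nu_B)$$
is a coupling of $\alpha$ and $\beta$. Its $\chi^2$-divergence from $\nu$ is at most $\varepsilon^2/\nu_*$. If $\varepsilon>\nu_*$, then the coupling $\alpha\times\beta$ has divergence at most $\log(1/\nu_*)\le\varepsilon^2\nu_*^{-2}\log(1/\nu_*)$.

By Pinsker's inequality, in both cases some coupling has divergence from $\nu$ at most
$$K\big(D(\alpha\|\nu_A)+D(\beta\|\nu_B)\big),$$
where $K$ depends only on $\nu$.

Given $V$, generate the pairs $(A(l),B(l))$ in order. At position $l$, apply this coupling with $\nu=\pi_{AB|C}(\cdot|C(l))$ to the conditional law of $A(l)$ given its own past and $V$, and the conditional law of $B(l)$ given its own past and $V$. Both prescribed marginals are preserved. The chain rule gives
$$\mathbb D(A,B\|\pi_{AB|C}|V)\le K'\big(\mathbb D(A\|\pi_{A|C}|V)+\mathbb D(B\|\pi_{B|C}|V)\big)=o(n),$$
where $K'$ is the largest of the finitely many constants $K$. ∎

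**Proof of Lemma 2.** Write $\pi=\pi^\theta$. Let $Q$ be a single-letter p.m.f. supported on the support of $\pi$, and let $\bar Q=Q_S\pi_{Z|S}$. Then
$$\chi^2(Q_Z\|\pi_Z)\le2\chi^2(\bar Q_Z\|\pi_Z)+\frac{2\|Q-\bar Q\|_1^2}{\min_z\pi_Z(z)},$$
and $\chi^2(\bar Q_Z\|\pi_Z)=\theta\,\chi^2(Q_S\|\mu)$. Use $D\le\chi^2\log e$ and Pinsker's inequality. With $c_\mu=4/\min_{s:\mu(s)>0}\mu(s)$ and a suitable $c_{\mu,\theta}\ge c_\mu\theta$, we get
$$D(Q_Z\|\pi_Z)\le c_\mu\theta\,D(Q_S\|\mu)+c_{\mu,\theta}\,D(Q\|\bar Q).$$
Equivalently,
$$D(Q_Z\|\pi_Z)+(c_{\mu,\theta}-c_\mu\theta)\,D(Q_S\|\mu)\le c_{\mu,\theta}\,D(Q\|\pi).$$

Apply this to the law of $(S(l),Z(l))$ given $V$ and the past of both arrays. Average, and sum over $l$. The right sides add up to $c_{\mu,\theta}\,\mathbb D(S,Z\|\pi|V)$. By convexity, the two divergences on the left add up to at least $\mathbb D(Z\|\pi_Z|V)$ and $\mathbb D(S\|\mu|V)$, respectively. The chain rule gives the lemma. ∎
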